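\documentclass[doublecol]{epl2}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{Tr}\,}

\title{Exact threshold of random lasing in a dilute cloud of cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{42.55.Zz}{Random lasers}
\pacs{42.25.Dd}{Wave propagation in random media}

\abstract{
We find the exact semiclassical lasing threshold of a large dilute cloud of
atoms with an arbitrary smooth density profile, in the scalar model of light.
We prove that the edge of the spectrum of the random Green's matrix, in the
region relevant to lasing, is the line on which the largest eigenvalue of a
transport operator equals one. No isolated mode lases earlier, and lasing does
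start there. The known Euclidean matrix formula for a uniform sphere is shown
to be a strict variational upper bound on the threshold. The smallest peak
optical thickness at which three-level atoms can lase, optimized over all
profiles, lies between 26.5 and 27.8, compared to about 35 for a uniform sphere.}

\begin{document}
\maketitle

\section{Introduction}

A cloud of pumped atoms can lase without mirrors because the atoms that amplify
light also scatter it \cite{baudouin13}. The threshold of such a laser has been
estimated from the diffusion equation \cite{letokhov68,perez09} and from
radiative transfer \cite{pierrat07,guerin16}. These theories describe the
average intensity, whereas a given sample lases as soon as its best mode does.
Goetschy and Skipetrov \cite{gs11} reduced the microscopic problem to the
eigenvalues of a random Green's matrix and obtained a critical optical
thickness of about 35 for a uniform sphere. Their calculation assumes that
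certain factors of this matrix have independent Gaussian entries
\cite{gs11pre,gs13}. They also related the edge of the spectrum to the
divergence of the average intensity, and Gaspard and Sparenberg used the
Bethe-Salpeter equation to locate resonances of point scatterers
\cite{gaspard23}. These arguments neither exclude isolated eigenvalues beyond
the predicted edge nor establish that the edge is reached. The related
mathematical work concerns transport in passive media
\cite{eng05,mikkelsen23}, the Hermitian matrix of decay rates
\cite{viggiano23,angelone26}, and matrices with independent entries, whose
spectral radius is set by the largest eigenvalue of the matrix of variances
\cite{alt21}.

In this Letter we determine the threshold exactly in the limit of a large cloud
of fixed optical thickness, with no assumption on the statistics of the field.
The result holds for clouds of any shape. It corrects the formula of
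ref.~\cite{gs11} and allows us to find, to within 5\%, the lowest optical
thickness compatible with lasing. We first state the result and its
consequences, and then give the proof.

\section{The model}

Consider an ideal gas of immobile three-level atoms inside a ball $B$ of radius
$R$. We measure lengths in units of $R$ and put $\kappa=k_0R$, with $k_0$ the
resonant wave number. The positions $x_1,\ldots,x_N$ form a Poisson process of
density
\be
\rho(x)=\kappa^2 n(x)/4\pi ,
\ee
where $n$ is the inverse on-resonance mean free path. It can be any smooth,
non-negative, nonzero function on the closed ball. It need not vanish at the
surface and may vanish in parts of the interior. We denote the mean number of
atoms by $\bar N$ and the integral of $n$ along the segment $[x,y]$ by
$b(x,y)$. A uniform sphere of optical thickness $b_0$ has $n=b_0/2$. We take
$\kappa\to\infty$ at fixed $n$, so that $\bar N\propto\kappa^2$ and the number
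of atoms per cubic wavelength is of order $1/\kappa$.

The Green's matrix is $G_{ij}=(1-\delta_{ij})g(x_i,x_j)$, where
\be
g(x,y)=e^{i\kappa r}/\kappa r,\qquad r=|x-y| .
\ee
For a uniform pumping rate $W>1$, the linearized semiclassical equations of
ref.~\cite{gs11} for the atomic dipoles read, in the rotating frame,
\be
\frac{d\mathbf S}{dt}=-\frac{1+W}{2}\,\mathbf S
-\frac i2\,\frac{W-1}{W+1}\,G\mathbf S .
\ee
The cloud lases if an eigenvalue $\Lambda$ of $G$ obeys
\be
\im\Lambda>Y_W=(1+W)^2/(W-1).
\ee
The minimum $Y_W=8$ is reached at $W=3$. For other gain mechanisms, the
threshold condition is $\Lambda=1/\alpha$, with $\alpha$ the dimensionless
polarizability \cite{gs11}. From here on $\Lambda$ is a complex variable and
$\alpha=1/\Lambda$.

\section{Lasing threshold}

We introduce the transport operator
\be
\label{K}
(Kf)(x)=\int_B\frac{e^{-b(x,y)\,\im\alpha}}{4\pi|x-y|^2}\,f(y)\,n(y)\,d^3y ,
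\ee
familiar from the criticality problem for neutrons \cite{peierls39}. It is
compact and self-adjoint for the scalar product with weight $n$, and its kernel
is positive. Its largest eigenvalue $\lambda$ is therefore simple and analytic
in $\im\alpha$, with a positive eigenfunction $\phi$. Let
\be
\mu(\Lambda)=|\alpha|^2\lambda .
\ee
Our main result is that, for any $Y_0>2$, each of the following statements
holds with probability tending to one as $\kappa\to\infty$.

\textit{(i) A given closed subset of the half-plane $\im\Lambda\ge Y_0$ on
which $\mu<1$ contains no eigenvalue of $G$.}

\textit{(ii) A given neighborhood of a point $\Lambda_c$ with
$\mu(\Lambda_c)=1$ and $\im\Lambda_c>Y_0$ contains an eigenvalue of $G$.}

In the upper half-plane, both $|\alpha|$ and $-\im\alpha$ decrease when
$|\mathrm{Re}\,\Lambda|$ grows or when $\Lambda$ is dilated. Hence $\mu$
decreases with $|\mathrm{Re}\,\Lambda|$, and
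$\mu(t\Lambda)\le t^{-2}\mu(\Lambda)$ for $t\ge1$. In particular,
$\nabla\mu\ne0$ and the equation $\mu(iY_*)=1$ has a single positive root. If
$Y_*>2$, the largest imaginary part of the eigenvalues of $G$ converges to
$Y_*$ in probability. The exact threshold condition is thus
\be
\label{threshold}
\mu(iY_W)=1 .
\ee
The probability of lasing tends to zero if $\mu(iY_W)<1$ and to one if
$\mu(iY_W)>1$.

Let us first apply this result to the uniform sphere. Put
$\beta=-\frac12b_0\im\alpha$ and $Y=\im\Lambda$. The Rayleigh quotient of $K$
for $f=1$ is $n\int_0^2e^{\beta r}(1-3r/4+r^3/16)\,dr$, so that
\be
\label{mu0}
\mu\ge\mu_0=\frac{3-6\beta^2-8\beta^3+3(2\beta-1)e^{2\beta}}{8Y\beta^3}.
\ee
The condition $\mu_0=1$ is precisely the low-density threshold of
ref.~\cite{gs11}. To see how $\mu$ differs from $\mu_0$, we integrate
(\ref{K}) along rays and find $|\alpha|^2K1=(F-1)/Y$. At a distance $r$ from
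the center,
\begin{align}
F&=\frac1{4r}\int_{1-r}^{1+r}e^{\beta s}\Big(1+\frac{1-r^2}{s^2}\Big)ds
\nonumber\\
&=e^\beta\Big(1+\sum_{j\ge1}c_jr^{2j}\Big),\\
c_j&=\frac{\beta^{2j}}{(2j+1)!}
-\frac{\beta}{4j^2-1}\sum_{l=0}^{2j-2}\frac{(-\beta)^l}{l!}.
\end{align}
The last sum exceeds $e^{-\beta}$, so $c_j<0$ at large $j$. A constant is
therefore not an eigenfunction, and (\ref{mu0}) is strict for every $\beta>0$:
the formula of ref.~\cite{gs11} always overestimates the threshold. Moreover,
$F\le e^{\beta(1+r)}$, while its volume average is of order
$e^{2\beta}/\beta^3$ at large $\beta$. Thus $K1$ concentrates in a vanishing
surface layer, and $\lambda\ge\|K1\|/\|1\|$ gives $\mu/\mu_0\to\infty$ as
$\beta\to\infty$.

At the optimal pump, however, the correction is small, because
$c_1=\beta(\beta-2)/6$ nearly vanishes at threshold. For $\Lambda=8i$ we have
$\beta=b_0/16$. At $b_0=34$ one finds $c_1<0.045$, $c_2<0.01$ and $c_j<0$ for
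$j\ge3$. Then $F<8.9$ and $\mu\le(\max F-1)/8<1$. At $b_0=34.6$,
eq.~(\ref{mu0}) gives $\mu_0\simeq1.0009$. The critical optical thickness of a
uniform sphere is therefore
\be
34<b_{0\mathrm{cr}}<34.6 .
\ee

A lower threshold can be reached by shaping the cloud. Let $b_{\max}$ be the
largest optical thickness along a straight line, equal to $b_0$ for the uniform
sphere. Label a line $\ell$ by its direction and its transverse position $p$,
with measure $d\ell=d\Omega\,d^2p/4\pi$. Use the optical depth
$t\in[0,b_\ell]$ as a coordinate on it. For $\Lambda=iY$ and real $f$,
\begin{align}
(f,f)&=\int d\ell\int_0^{b_\ell}f(t)^2\,dt,\nonumber\\
(f,Kf)&=\frac12\int d\ell\iint_0^{b_\ell}
e^{|t-t'|/Y}f(t)f(t')\,dt\,dt' .
\label{lines}
\end{align}
Hence $\mu$ is at most the largest eigenvalue of the kernel
$e^{|t-t'|/Y}/2Y^2$ on an interval of length $b_{\max}$. This eigenvalue grows
with the length. It equals one when $f''=(1+Y)f/Y^3$ has a positive solution
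with outward derivative $f/Y$ at both ends. The solution is a hyperbolic
cosine, and we find that $\mu\ge1$ requires
\be
\label{universal}
b_{\max}\ge2Y\sqrt{\frac{Y}{1+Y}}\;\mathrm{arsinh}\sqrt Y .
\ee
For $Y=8$ the right-hand side is $26.59$.

The bound (\ref{universal}) is almost attained by the profile
$n=(b/\pi)(1-|x|^2)^{-1/2}$, for which every chord has optical thickness $b$.
Equation (\ref{lines}) with $f=1$ gives $\mu\ge(e^{b/Y}-1-b/Y)/b$, which is
$1.0008$ for $Y=8$ and $b=27.8$. Cutting this profile off smoothly near the
surface does not increase $b_{\max}$ and, by monotone convergence, changes the
quotient as little as we wish. The infimum $b_{\mathrm{opt}}$ of $b_{\max}$
over all lasing profiles and all pumping rates thus obeys
\be
26.5<b_{\mathrm{opt}}<27.8 .
\ee

The next three sections prove (i) and (ii). We start from a continuous medium
and convert it gradually into atoms, which gives (i). We then show that the
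growth of intensity near $\mu=1$ is impossible without eigenvalues nearby,
which gives (ii).

\section{Coherent field}

We assume $\im\Lambda\ge Y_0$, so that $|\alpha|<1/2$, and take $\kappa$ large.
Positive constants $C$ and $c$ are independent of $\kappa$ and $\Lambda$. We
use the scales
\begin{gather}
\varepsilon=\kappa^{-1/10},\quad \delta=\kappa^{-9/10},\quad
\eta=\kappa^2\delta^3=\kappa^{-7/10},\nonumber\\
L=\ln\kappa,\quad Q=\kappa^{1/1000},\quad M=Q^4/\kappa .
\end{gather}
Unless stated otherwise, kernels act and are multiplied with the measure
$d\rho=\rho\,d^3x$, and $\|\cdot\|$ is the corresponding $L^2$ or operator
norm. We split $g=g_>+g_<$ with $g_>=g\,\zeta(r/\delta)$, where $\zeta$ rises
smoothly from 0 to 1 on $[\frac12,1]$. Then $|g_>|\le2\varepsilon$.

Let $\tilde g=g\,e^{i\alpha b(x,y)/2}$. We show here that the equation
$\cG_0=g_>+\alpha g_>\cG_0$ has a symmetric solution with
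\begin{gather}
\|\cG_0\|\le C,\qquad \sup|\cG_0|\le C\varepsilon,\nonumber\\
\sup_y\|\cG_0(\cdot,y)-\tilde g(\cdot,y)\|\le C\varepsilon .
\label{initial}
\end{gather}

We extend $n$ smoothly outside $B$ and first estimate some kernels on the ball
of radius 2, with the measure $\kappa^2d^3x$. For a compactly supported $a(r)$,
the kernel $ga$ has the Fourier multiplier
$(4\pi\kappa/p)\int_0^\infty e^{i\kappa r}a(r)\sin(pr)\,dr$. An integration by
parts gives
\be
\|ga\|\le4\pi\int_0^\infty(|a|+r|a'|)\,dr .
\ee
Thus $\|g_<\|\le C\delta$, and the rows of $g_<$ have norm at most
$C\sqrt\delta$. If $a(x,y,r)$ is smooth in its three arguments, a Fourier
expansion in $x$ and $y$ shows that $\|ga\|\le C$. The rows and columns of $ga$
have bounded norm as well. This applies to $\tilde g$, since $b(x,y)/r$ is
smooth in $x$ and $y$.

We also need the shell $\mathcal S=\{1<|z|<1+2\theta\}$ with
$\theta=\varepsilon^4$. A theorem of Barcel\'o, Ruiz and Vega \cite{brv97} (see
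also \cite{frank15}) states that, for a radial weight $w\ge0$, the norm of
$\sqrt w\,(-\nabla^2-\kappa^2-i0)^{-1}\sqrt w$ on $L^2(\mathbb R^3)$ is at most
$C/\kappa$ times the largest integral of $w$ along a line. A line meets
$\mathcal S$ in a length at most $C\sqrt\theta$. Taking
$w=1_B+\theta^{-1/2}1_{\mathcal S}$ gives
$\|1_Bg1_{\mathcal S}\|\le C\theta^{1/4}=C\varepsilon$. Integration along rays
gives the same bound for the rows of this kernel.

Direct differentiation yields
\be
\label{helm}
(\nabla_z^2+\kappa^2)\tilde g(z,y)=-\frac{4\pi}\kappa
\big[\delta_y+\alpha\rho(z)\tilde g\big]+ga_1 ,
\ee
where $a_1=r\nabla_z^2[(e^{i\alpha b/2}-1)/r]$ is smooth in $(z,y,r)$. Let
$\chi(|z|)$ fall smoothly from 1 to 0 on $[1+\theta,1+2\theta]$. For
$x,y\in B$,
\be
\label{green}
\tilde g(x,y)=-\frac\kappa{4\pi}\int g(x,z)
(\nabla_z^2+\kappa^2)[\chi\tilde g(z,y)]\,d^3z .
\ee
The terms containing derivatives of $\chi$ have the phase
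$\kappa(|z-x|+|z-y|)$. Its derivative with respect to $|z|$ is at least
$2\kappa(1-|z|^{-2})^{1/2}\ge\kappa\sqrt\theta$. Amplitudes and distances vary
on scales not shorter than $\theta$, so each radial integration by parts gains
a factor $C/\kappa\theta^2=C\kappa^{-1/5}$. These terms are therefore smaller
than any power of $1/\kappa$.

By (\ref{helm}) and (\ref{green}), the rest of
$\mathcal E=\tilde g-g-\alpha g_>\tilde g$ consists of three products, due to
$g_<$, to the shell and to $a_1$. The last one has a prefactor $1/\kappa$. In
each product, the left factor and its rows have norm $O(\varepsilon)$, and the
right factor and its columns have norm $O(1)$. Hence the operator norm, the
column norms and the supremum of $\mathcal E$ are $O(\varepsilon)$. Now
\be
(1-\alpha g_>)(1+\alpha\tilde g)=1+\alpha(g_<+\mathcal E).
\ee
Since $g_>$ is compact, $1-\alpha g_>$ has a uniformly bounded inverse, and
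$\cG_0=\tilde g-(1+\alpha\cG_0)(g_<+\mathcal E)$. Together with
$|\tilde g-g_<|\le C\varepsilon$, this proves (\ref{initial}).

\section{Intensity below threshold}

We define the Green's function of the cloud by
\be
\label{full}
\cG(x,y)=g_>(x,y)+\sum_{ij}g_>(x,x_i)(\Lambda-G)^{-1}_{ij}g_>(x_j,y)
\ee
and write $\psi_x=\cG(x,\cdot)$. The function
$\Phi(w)=|w|^4/(M^2+|w|^2)$ will measure the intensity carried by bright spots,
since $|w|^2\le2\Phi(w)$ for $|w|\ge M$. Let $\mathcal R$ be the set where
$\im\Lambda\ge Y_0$, $|\Lambda|\le\kappa^3$ and $\mu\le1-L^{-7}$. We prove
that, with probability tending to one, $\Lambda-G$ is invertible and
\begin{gather}
\sup|\cG|\le\varepsilon Q,\qquad c\le(1-\mu)\|\psi_x\|^2\le C,\nonumber\\
\int\Phi(\psi_x)\,d\rho\le Q^{-3}
\label{bounds}
\end{gather}
simultaneously for all $\Lambda\in\mathcal R$ and $x\in B$.

Call two atoms linked if they are closer than $\delta$, and call the connected
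components clusters. The mean number of clusters of four or more atoms is at
most $C\bar N\eta^3\to0$. With probability tending to one, there is thus no
such cluster, $N\le2\bar N$, and all distances exceed $\kappa^{-3/2}$. We call
such configurations regular. They have $\|G\|\le\kappa^3$, so invertibility on
$\mathcal R$ implies (i).

\subsection{From the continuous medium to atoms}

We follow the Green's function along a flow on which it is almost a martingale.
This idea comes from the theory of Hermitian random matrices
\cite{soosten19,yau25}. Fix $\Lambda\in\mathcal R$ and give each atom an
independent label, uniform in $[0,1]$. At time $t$, reveal all clusters that
contain a label not exceeding $t$. Let $E_t$ be the $\delta$-neighborhood of
the revealed atoms in $B$. By the strong Markov property of the Poisson
process, the hidden atoms form a Poisson process of density $(1-t)\rho$ outside
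$E_t$. A new cluster $\cC$ appears at the rate $d\rho(z)$, where $z\notin E_t$
is its atom with the smallest label.

To a cluster of at most three atoms we assign the inverse $A_\cC$ of the
restriction of $\Lambda-G+g_>$ to $\cC$. The off-diagonal elements of $\im G$
are bounded by one, so $\im G$ has norm at most 2 on $\cC$. It follows that
\be
\label{cluster}
\|A_\cC\|\le(Y_0-2-C\varepsilon)^{-1}\le C ,
\ee
however close the atoms are. For a single atom, $A_\cC=\alpha$. We regard
$A_\cC$ as a point measure on $B\times B$, and $\rho$ as a measure on the
diagonal. Let
\begin{gather}
V_t=\sum_{\cC\ \mathrm{revealed}}A_\cC+(1-t)\alpha\rho1_{B\setminus E_t},
\nonumber\\
\cG_t=g_>+g_>V_t\cG_t ,
\label{flow}
\end{gather}
where a measure placed between two kernels integrates their adjacent arguments.

We construct the symmetric kernel $\cG_t$ starting from (\ref{initial}), and
drop the index $t$ when this causes no confusion. Between jumps,
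$d\cG/dt=-\alpha\cG1_{B\setminus E_t}\cG$. At a jump,
\be
\Delta\cG=\cG\tau\cG,\qquad
\tau=\Delta V+\Delta V\cG\Delta V+\cdots .
\ee
The series converges as long as $s=\sup|\cG|$ is small.

Denote by $\cJ$ the integral over all possible jumps with at most three atoms,
weighted by their rates. For a given jump, let
$\nu=\sum_{a\in\cC}\delta_a+\rho1_{E_t\setminus E_{t-}}$, a measure of mass at
most 4. Put $\nu'=\nu-\delta_z$ if $\cC=\{z\}$, and $\nu'=\nu$ otherwise. The
atom $z$ has a companion with probability $O(\eta)$, companions have density at
most $\rho$, and $\nu$ is supported within $3\delta$ of $z$. Integration over
$z$ gives $\cJ\nu'\le C\eta\rho$ and $\cJ\nu\le C\rho$. By (\ref{cluster}), the
marginals of $|\Delta V-\alpha\delta_z\otimes\delta_z|$ are at most $C\nu'$,
and $|\tau-\Delta V|\le Cs\,\nu\otimes\nu$. With
$\tau'=\tau-\alpha\delta_z\otimes\delta_z$, we conclude that $|\tau|$ has
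bounded mass and that both marginals obey
\be
\label{marginals}
\cJ|\tau|\le C\rho,\qquad \cJ|\tau'|\le C(s+\eta)\rho .
\ee
The leading part of the mean jump thus cancels the removal of the continuous
medium. The drift of $\cG$ is $\cG\Sigma\cG$, where
$\Sigma=\cJ\tau-\alpha\rho1_{B\setminus E_t}$. By the Cauchy-Schwarz
inequality, $\Sigma$ defines an operator with
\be
\label{drift}
\|\Sigma\|\le C(s+\eta).
\ee

\subsection{Estimates along the flow}

Normalize $\phi$ by $(\phi,\phi)=1$. Then $c\le\phi\le C$ on $B$, because the
kernel of $K^2$ is $O(1/r)$ and that of $K$ is bounded below. We set
$m=1/(1-t\mu)$ and
\be
u(x)=\int|\psi_x|^2\phi\,d\rho,\qquad \Xi(x)=\int\Phi(\psi_x)\,d\rho .
\ee
We run the flow as long as, for all $x$,
\begin{gather}
s<\varepsilon Q,\qquad \|\cG\|<Q,\qquad \Xi(x)<Q^{-3},\nonumber\\
|u(x)/\lambda\phi(x)-m|<m/2 .
\label{stop}
\end{gather}
We also stop at $t=1$, when more than $2\bar N$ atoms have been revealed, or
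just before a cluster of four or more atoms appears. Call the stopping time
$T$. Before $T$ we have $\|\psi_x\|^2\le Cm$.

We write $X\prec X'$ for $|X|\le L^CX'$. Since $m\le L^7$ and
$\int_0^1m\,dt\le1+7\ln L$, Gronwall's lemma with a rate $Cm$ loses only a
power of $L$. A real martingale that starts at zero, with jumps at most $J$ and
predictable quadratic variation at most $v$, reaches the modulus $r$ with
probability at most $2\exp[-r^2/2(v+Jr)]$ \cite{geer95}. It is therefore
$\prec\sqrt v+J$, except with a probability smaller than any power of
$1/\kappa$, which we call negligible. By (\ref{flow}), $\cG$ is Lipschitz in
$x$ and $y$ with a constant polynomial in $\kappa$. A union bound over a fine
grid thus makes the martingale bounds below uniform in $x$ and $y$. We now
improve each of the inequalities (\ref{stop}), up to and including time $T$.

We begin with $s$. The jumps of $\cG(x,y)$ are at most $Cs^2$. By
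(\ref{marginals}), its variance per unit time is at most
\be
C\sup_x\int|\psi_x|^4d\rho\le C(M^2+s^2)Q^{-3}\le C\varepsilon^2/Q .
\ee
Its drift is at most $Cm(s+\eta)$ by (\ref{drift}). Gronwall's lemma gives
$s\prec\varepsilon$.

Next we treat $u(x)$ and $\Xi(x)$ together. The change of either quantity is a
linear term $\mathrm{Re}\int f\Delta\psi_x\,d\rho$, with $|f|\le C|\psi_x|$,
plus a remainder bounded by $C\|\Delta\psi_x\|^2$. The linear term equals
$\mathrm{Re}\,\psi_x\tau\cG f$. It is at most $Csm$, and its variance per unit
time is at most $Cs^2\|\cG f\|^2\le Cs^2Q^2m$. For the remainder we have
$\|\Delta\psi_x\|^2\le Cs^2m$ and $\cJ\|\Delta\psi_x\|^2\le Cm^2$, hence a
variance at most $Cs^2m^3$. The martingale part is therefore
$\prec\varepsilon Q^2$, and so is the linear drift
$\mathrm{Re}\,\psi_x\Sigma\cG f$. Up to this error, $u$ and $\Xi$ grow at the
rate obtained by applying $\cJ$ to the remainder.

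For $\Xi$, the second derivatives of $\Phi$ are bounded by $C\Phi(w)/|w|^2$,
which increases with $|w|$. The Taylor remainder for an increment $w'$ is thus
at most $C[\Phi(w)|w'|^2/|w|^2+\Phi(w')]$. Here $w=\psi_x(y)$ and
$w'=\iint\psi_x(a)\psi_{a'}(y)\,\tau(da,da')$. The function $\Phi$ is convex
and obeys $\Phi(2v)\le16\Phi(v)$. It also obeys $\Phi(vv')\le\Phi(v)|v'|^2$ for
$|v'|\le1$, and $\Phi(w)|v|^2/|w|^2\le\Phi(w)+\Phi(v)$. By Jensen's inequality,
the remainder at $y$ is at most
\be
C\iint\big[\Phi(\psi_x(y))+\Phi(\psi_x(a))\big]\,|\psi_{a'}(y)|^2\,d|\tau| .
\ee
Integrating over $y$ and using (\ref{marginals}) and the symmetry of $\cG$, we
obtain a growth rate at most $Cm\,\Xi(x)$. Initially, (\ref{initial}) gives
$\Xi\le C\varepsilon^2+C\int_0^2\min(1,Q^{-8}r^{-2})\,dr\le CQ^{-4}$. Hence
$\Xi\prec Q^{-4}$.

For $u$, the remainder is exactly $\int|\Delta\psi_x|^2\phi\,d\rho$, with
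$\Delta\psi_x=\alpha\psi_x(z)\psi_z+\psi_x\tau'\cG$. By (\ref{marginals}),
$\cJ\|\psi_x\tau'\cG\|^2\le C(s+\eta)m^2$. The terms containing $\tau'$ thus
contribute $\prec\sqrt{\varepsilon Q}\le Q^{-3}$ to the rate. In the remaining
term, $z$ has the rate $[1-O(\eta)]\,d\rho$ outside $E_t$. We may extend the
integral to $E_t$, because
\be
\int_{E_t}|\psi_x|^2d\rho\le2\Xi(x)+CM^2\kappa^2\eta\le3Q^{-3}.
\ee
Initially $u=K\phi+O(\varepsilon)=\lambda\phi+O(\varepsilon)$ by
(\ref{initial}). Therefore, up to an error $\prec Q^{-3}$,
\be
\label{riccati}
u_t(x)=\lambda\phi(x)+|\alpha|^2\int_0^t\!dt'\!\int
|\cG_{t'}(x,z)|^2u_{t'}(z)\,d\rho(z).
\ee
Let $e_t=\sup_x|u_t/\lambda\phi-m|$. The inner integral, multiplied by
$|\alpha|^2$, lies between $\mu(m-e_{t'})^2\lambda\phi(x)$ and
$\mu(m+e_{t'})^2\lambda\phi(x)$. Since $dm/dt=\mu m^2$, we get
$e_t\le L^CQ^{-3}+3\int_0^tm\,e_{t'}\,dt'$, and so $e_t\prec Q^{-3}$. This is
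where the threshold enters: the solution of (\ref{riccati}) stays finite up to
$t=1$ only if $\mu<1$.

It remains to bound $\|\cG\|$. Let $H$ be the Hermitian $2\times2$ block
operator with off-diagonal blocks $\cG$ and $\cG^\dagger$, and let
$Z=\tr H^{2p}$ for a fixed integer $p$. The terms linear in $\Delta H$,
together with the motion between jumps, give $Z$ a drift at most
$C\|\Sigma\|\|\cG\|Z\le CZ$. The jump $\Delta H$ is an integral, against $\tau$
and its conjugate, of rank-one operators. They are built from the vectors
$v_a=(\psi_a,0)$ and $v'_a=(0,\psi_a^*)$, which obey
\be
\label{complete}
\int\big(v_av_a^\dagger+v'_av_a'^\dagger\big)\,d\rho(a)=H^2 .
\ee
A term of $\Delta Z$ with $j\ge2$ factors $\Delta H$ is an integral of a
product of $j$ matrix elements of powers of $H$ between such vectors. The
powers add up to $2p-j$. By the Cauchy-Schwarz and H\"older inequalities for
spectral measures, the product is at most
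$Cm^{j-1}\sum_vv^\dagger|H|^{2p-j}v$, where the sum runs over the $2j$ vectors.
Equations (\ref{marginals}) and (\ref{complete}) bound the corresponding drift
by
\be
Cm^{j-1}\tr|H|^{2p-j+2}\le C\big(mZ+m^{2p-1}\tr H^2\big).
\ee
We have $\tr H^2\le C\kappa^2m$, and initially $Z\le C\kappa^2$. The mean of
$Z_T$ is therefore $\prec\kappa^2$. As $p$ is arbitrary, Markov's inequality
shows that $\|\cG_T\|\ge Q/2$ has negligible probability.

Outside an event of negligible probability, none of the conditions (\ref{stop})
can thus cause the stop, and $T=1$ for regular configurations. The matrix
$A=\bigoplus_\cC A_\cC$ is then the inverse of $\Lambda-G+g_>$. Evaluating
(\ref{flow}) at the atomic positions gives
\be
(\Lambda-G)^{-1}=A+A\cG_1A .
\ee
This matrix has norm at most $\kappa^2$, and $\cG_1$ coincides with
(\ref{full}). Finally, we take a union bound over a $\kappa^{-20}$-net of
$\mathcal R$. The resolvent identity extends invertibility to all of
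$\mathcal R$ and changes $\cG$ by less than $\kappa^{-10}$. This proves
(\ref{bounds}) and (i).

\section{Eigenvalues at threshold}

A large response does not by itself imply a nearby eigenvalue, because $G$ is
not normal. To prove (ii) we use the principle, known in statistical mechanics
\cite{penrose74}, that absence of zeros limits correlations. We combine it with
the decoupling argument of Costello, Tao and Vu \cite{costello06}. Fix a small
$r_0>0$. Let $\mathcal N$ be the event that $N\le2\bar N$ and that $G$ has no
eigenvalue within $3r_0$ of $\Lambda_c$. We have to show that its probability
$P(\mathcal N)$ tends to zero.

Let $v$ be the unit complex number along $-\nabla\mu(\Lambda_c)$, and let
$d=L^{-2}$. Draw the circle of radius $r_0$ centered at $\Lambda_c+(d-r_0)v$.
Let $\gamma$ be its arc of length $c\sqrt d$ centered at $\Lambda_c+dv$. For
small $c$, Taylor's formula gives $1-\mu\ge d/C$ on $\gamma$. At the point
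$\Lambda_1=\Lambda_c+d^3v$, inside the circle, $1-\mu$ is of order $L^{-6}$.
The arc and the segment joining its center to $\Lambda_1$ lie in $\mathcal R$.
Let $\omega$ be the harmonic measure of the circle seen from $\Lambda_1$. By
Poisson's formula, the complement of $\gamma$ has weight at most
$C\sqrt d=C/L$. If $S$ is analytic in the closed disk and $|S|\le C\kappa^2$,
subharmonicity of $\ln|\kappa^2S|$ and Jensen's inequality give
\be
\label{subharmonic}
|S(\Lambda_1)|\le C\Big(\kappa^{-2}+\int_\gamma|S|\,d\omega\Big).
\ee
We will construct a function $S$ that violates this bound.

Take a configuration $X$ that obeys (\ref{bounds}). Let
$I(y,z)=|\cG(y,z)|^2$ at $\Lambda_1$, and let
$w(y,z)=\kappa^{-2}+\int_\gamma|\cG(y,z)|^2d\omega$. For every $y$,
\be
\label{Iw}
\int I\,d\rho(z)\ge cL^6,\qquad \int w\,d\rho(z)\le CL^2 .
\ee
Call $z$ a partner of $y$ if $L^4\kappa^{-2}+Lw\le I\le M^2$. By (\ref{bounds})
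and (\ref{Iw}), the other points contribute at most $CL^4$ to the first
integral. The partners of $y$ thus have $\rho$-measure at least $M^{-2}$, that
is, probability at least $cQ^{-8}$ under the law $\rho/\bar N$. The allowed
values of $I$ span $O(L)$ dyadic intervals. By the pigeonhole principle, there
exist $h\ge L^4\kappa^{-2}$ and a set $B'$ of probability at least $c/L$ with
the following property. For each $y\in B'$, the partners with $h\le I\le2h$
have probability at least $cQ^{-8}/L$.

Fix an integer $q$ and draw $q+1$ batches of $\lceil Q^9\rceil$ independent
test points with the law $\rho/\bar N$. From batch 0, select the first $q$
points $y_1,\ldots,y_q$ that lie in $B'$. From batch $i$, select the first $q$
partners $z$ of $y_i$ with $h\le I\le2h$. The selection succeeds with
probability tending to one, so we may compute with infinite batches. If $z$
comes from batch $i$, then $w(y_i,z)\le2h/L$. Otherwise $y_i$ is independent of
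$z$ and has density at most $CL\rho/\bar N$. The mean of $w(y_i,z)$ is then at
most $CL^3\kappa^{-2}\le Ch/L$. With probability tending to one, the sum over
the selected points therefore obeys
\be
\label{sumw}
\sum_{y,z}w(y,z)\le h/\sqrt L .
\ee

Now assign an independent fair bit $\sigma_a\in\{0,1\}$ to every test point,
and add an atom to $X$ wherever $\sigma_a=1$. Since $Q^9\ll\sqrt{\bar N}$, the
new configuration differs in law from the Poisson gas by $o(1)$ in total
variation. Draw a second set of bits $\sigma'$ for the selected points. Using
either $\sigma$ or $\sigma'$ on the $y$'s, and either on the $z$'s, gives four
configurations. Two applications of the Cauchy-Schwarz inequality show that the
probability $P_4$ for all four to belong to $\mathcal N$ obeys
\be
\label{four}
P_4\ge P(\mathcal N)^4-o(1).
\ee
On this event we form, from the four characteristic polynomials,
\be
S(\Lambda)=\ln\frac{D_{\sigma\sigma}D_{\sigma'\sigma'}}
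{D_{\sigma\sigma'}D_{\sigma'\sigma}} .
\ee
This function is analytic within $2r_0$ of $\Lambda_c$, where
$|dS/d\Lambda|\le8\bar N/r_0$.

Since $Q^9\eta\to0$, we may assume that each test point is farther than
$\delta$ from all other points. By Schur's formula, each polynomial is then
that of $X$ multiplied by $\det[\Lambda\delta_{aa'}-\cG(a,a')]$, taken over the
added atoms. On $\mathcal R$, the logarithm of this determinant can be expanded
in closed paths, because $Q^{10}\varepsilon\to0$. Only paths that visit both a
selected $y$ and a selected $z$ survive in $S$. With $\xi=\sigma-\sigma'$, a
branch of $S$ thus obeys
\be
\label{expansion}
S=-\alpha^2\sum_{y,z}\xi_y\xi_z\,\cG(y,z)^2+S_3
\ee
on $\gamma$ and on the segment leading to $\Lambda_1$. This branch is small at
$\Lambda_1$ and hence bounded by $C\kappa^2$ in the disk.

The paths in $S_3$ have at least three steps, of which at least two join
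distinct points. Hence
$|S_3|\le CQ^{28}\varepsilon\sum_{a\ne a'}|\cG(a,a')|^2$, with a sum over all
test points. By (\ref{bounds}), the mean of this bound is
$\prec Q^{46}\varepsilon\kappa^{-2}$, which is $o(\kappa^{-2})$. With
probability tending to one, both $|S_3(\Lambda_1)|$ and
$\int_\gamma|S_3|\,d\omega$ are below $\kappa^{-2}$. Equations
(\ref{subharmonic}), (\ref{sumw}) and (\ref{expansion}) then imply that, at
$\Lambda_1$,
\be
\label{small}
\Big|\sum_{y,z}\xi_y\xi_z\,\cG(y,z)^2\Big|\le Ch/\sqrt L<h .
\ee

Such a cancellation is unlikely. Consider a linear combination of independent
fair bits in which $k$ coefficients have modulus at least $h$. By the
Littlewood-Offord-Erd\H os inequality \cite{erdos45}, applied to its real or
imaginary part, it falls in a given disk of radius $h$ with probability at most
$C_0/\sqrt k$, where $C_0$ is an absolute constant. Fix $X$, the test points
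and $\sigma'$. Each sum $\sum_z\xi_z\cG(y_i,z)^2$ has $q$ such coefficients, so
its modulus is below $h$ with probability at most $C_0/\sqrt q$. By Markov's
inequality, at least half of these $q$ sums have modulus at least $h$, except
with probability $2C_0/\sqrt q$. A second application, to the bits of the
$y$'s, bounds the probability of (\ref{small}) by $4C_0/\sqrt q$. With
(\ref{four}), we obtain
\be
\limsup_{\kappa\to\infty}P(\mathcal N)^4\le4C_0/\sqrt q .
\ee
Since $q$ is arbitrary, (ii) follows.

\section{Possible extensions}

Statements (i) and (ii) concern the matrix $G$ alone, so they can be used for
any gain mechanism that operates at $\im(1/\alpha)>2$. This restriction comes
from triples of atoms within a wavelength of each other, whose mean number
stays finite in our limit. The emission by close pairs under Mollow gain,
discussed in ref.~\cite{gs11}, lies outside this region. Dense clouds,
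nonuniform pumps and the intensity above threshold are not treated either. For
polarized light we expect a similar criterion, with $K$ acting on $3\times3$
coherence matrices, but we have not proved it. Finally, the exponents in our
estimates are far from optimal, and the proof does not give a useful value of
the finite-size shift of the threshold.

\section{Conclusion}

In a large dilute cloud, the first mode starts to lase exactly when the
transport operator (\ref{K}) becomes critical. We derived this from the
Green's matrix of the atoms, with all interference effects retained and for an
arbitrary smooth density profile. The Euclidean matrix formula of
ref.~\cite{gs11} is the variational estimate obtained with a uniform intensity.
It is very accurate for a uniform sphere at the optimal pump, although never
exact. Moving atoms towards the surface lowers the required peak optical
thickness from more than 34 to less than 27.8, and no profile can bring it down
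to 26.5.

\begin{thebibliography}{99}
\bibitem{baudouin13} Q. Baudouin, N. Mercadier, V. Guarrera, W. Guerin and
R. Kaiser, Nat. Phys. \textbf{9} (2013) 357.
\bibitem{letokhov68} V. S. Letokhov, Sov. Phys. JETP \textbf{26} (1968) 835.
\bibitem{perez09} L. S. Froufe-P\'erez, W. Guerin, R. Carminati and R. Kaiser,
Phys. Rev. Lett. \textbf{102} (2009) 173903.
\bibitem{pierrat07} R. Pierrat and R. Carminati, Phys. Rev. A \textbf{76}
(2007) 023821.
\bibitem{guerin16} W. Guerin, Y. D. Chong, Q. Baudouin, M. Liertzer, S. Rotter
and R. Kaiser, J. Opt. Soc. Am. B \textbf{33} (2016) 1888.
\bibitem{gs11} A. Goetschy and S. E. Skipetrov, EPL \textbf{96} (2011) 34005.
\bibitem{gs11pre} A. Goetschy and S. E. Skipetrov, Phys. Rev. E \textbf{84}
(2011) 011150.
\bibitem{gs13} A. Goetschy and S. E. Skipetrov, arXiv:1303.2880.
\bibitem{gaspard23} D. Gaspard and J.-M. Sparenberg, arXiv:2309.00542.
\bibitem{eng05} D. Eng and L. Erd\H os, Rev. Math. Phys. \textbf{17} (2005) 669.
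\bibitem{mikkelsen23} S. Mikkelsen, arXiv:2303.05176.
\bibitem{viggiano23} V. Viggiano \textit{et al.}, arXiv:2306.06055.
\bibitem{angelone26} G. Angelone, F. D. Cunden, P. Facchi and V. Viggiano,
arXiv:2612.02936.
\bibitem{alt21} J. Alt, L. Erd\H os and T. Kr\"uger, Probab. Math. Phys.
\textbf{2} (2021) 221.
\bibitem{peierls39} R. Peierls, Proc. Cambridge Philos. Soc. \textbf{35}
(1939) 610.
\bibitem{brv97} J. A. Barcel\'o, A. Ruiz and L. Vega, J. Funct. Anal.
\textbf{150} (1997) 356.
\bibitem{frank15} R. L. Frank and B. Simon, arXiv:1504.01144, sect.~4.3.
\bibitem{soosten19} P. von Soosten and S. Warzel, Electron. Commun. Probab.
\textbf{24} (2019) 75.
\bibitem{yau25} H.-T. Yau and J. Yin, arXiv:2501.01718.
\bibitem{geer95} S. van de Geer, Ann. Stat. \textbf{23} (1995) 1779.
\bibitem{penrose74} O. Penrose and J. L. Lebowitz, Commun. Math. Phys.
\textbf{39} (1974) 165.
\bibitem{costello06} K. P. Costello, T. Tao and V. Vu, Duke Math. J.
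\textbf{135} (2006) 395.
\bibitem{erdos45} P. Erd\H os, Bull. Am. Math. Soc. \textbf{51} (1945) 898.
\end{thebibliography}

\end{document}
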